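\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\title{Uniacute Spherical Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_L(d)$ be the largest number of unit vectors in $\RR^d$ with pairwise
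inner products in $L=[-1,-\beta]\cup\{\alpha\}$, and let
$p=\floor{\alpha/\beta}+1$. Balla, Dr\"axler, Keevash, and Sudakov showed that
$N_L(d)\le 2pd+o(d)$. Lepsveridze, Saatashvili, and Zhao determined the pairs
$(\alpha,\beta)$ for which the constant $2p$ is attained. They proved that
$N_L(d)=2pd+O_L(1)$ for these pairs, and that the leading constant drops by an
absolute amount for all others.

We give a short, self-contained proof of their theorem. A single trace
inequality takes the place of the sublinear eigenvalue multiplicity theorem, a
greedy partition takes the place of the global structure theorem, and one
explicit construction gives all the lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

For $L\subseteq[-1,1)$, a set of unit vectors is a \emph{spherical $L$-code} if
the inner product of any two of its members lies in $L$. The notion is due to
Delsarte, Goethals, and Seidel~\cite{DGS77}. We write $N_L(d)$ for the maximum
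size of such a code in $\RR^d$.

The choice $L=\{\pm\alpha\}$ gives equiangular lines with a fixed angle, a
problem raised by Lemmens and Seidel~\cite{LS73} and settled asymptotically by
Jiang, Tidor, Yao, Zhang, and Zhao~\cite{JTYZZ21}. This note concerns
\emph{uniacute} codes, in which a whole interval of obtuse angles is allowed.
Throughout, $\alpha,\beta\in(0,1)$ are fixed and
\[
L=[-1,-\beta]\cup\{\alpha\},\qquad
p=\floor{\alpha/\beta}+1,\qquad
\lambda=\frac{1-\alpha}{\alpha+\beta}.
\]
Bukh~\cite{Buk16} showed that $N_L(d)$ grows linearly in $d$. Balla, Dr\"axler,
Keevash, and Sudakov~\cite{BDKS18} then obtained the \emph{uniform bound}
$N_L(d)\le 2pd+o(d)$. Lepsveridze, Saatashvili, and Zhao~\cite{LSZ25} found
exactly when it is sharp. Our purpose is to give a short proof of their main
theorem.

\begin{theorem}[Tightness of the uniform bound~\cite{LSZ25}]\label{thm:main}
We have $N_L(d)=2pd+O_L(1)$ in each of the following three cases:
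\begin{enumerate}[(a)]
\item $\alpha/\beta=1$ and $\lambda^2\in\ZZ$;
\item $\alpha/\beta\in\{2,3,\dots\}$ and $\lambda\in\ZZ$;
\item $\alpha/\beta\notin\ZZ$ and $\lambda\ge1$.
\end{enumerate}
For all other $(\alpha,\beta)$,
\[
\limsup_{d\to\infty}\frac{N_L(d)}{d}\le 2p-\frac13.
\]
\end{theorem}

The main theorem of \cite{LSZ25} has an unspecified absolute constant in place
of $1/3$; the value $1/3$ is the one given by the refined bounds of that paper.
The proof below assumes only Ramsey's theorem, linear algebra, and the basic
properties of algebraic integers.

\subsection{Methods}

We keep the plan of \cite{LSZ25}: split the code into $p$ parts, show that a
part with nearly $2d$ vectors consists mostly of special pairs, and derive an
arithmetic condition from these pairs. The savings are as follows.

\emph{Constructions} (Section~\ref{sec:lower}). As in \cite{LSZ25}, we center a
cross-polytope at each vertex of a simplex. There the cross-polytopes are
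positioned using Legendre symbols, the Chowla--Erd\H{o}s--Straus theorem on
orthogonal Latin squares, and concentration for random orthogonal matrices. We
use instead a block recursion familiar from Huang's work~\cite{Hua19}, and let
the resulting matrix act on different factors of a tensor power.

\emph{Partition} (Section~\ref{sec:partition}). The global structure theorem of
\cite{LSZ25} approximates the inner products between any two parts. We need
only their signs, and only from later parts to earlier ones. This follows from
three applications of one forbidden configuration. The argument is a trimmed
form of the Ramsey arguments in \cite{BDKS18,JTYZZ23,LSZ25}, and the
configuration is the one described in \cite{Zha24}.

\emph{Rank bound} (Section~\ref{sec:rank}). The deepest input to \cite{LSZ25} is
an edge-weighted form of the theorem of \cite{JTYZZ21} that the second
eigenvalue of a connected bounded degree graph has multiplicity
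$O(n/\log\log n)$. It enters in one of four cases, distinguished by the position
of $\lambda$ in the spectrum. We replace both the theorem and the case analysis
by inequality~\eqref{eq:trace}. It combines the observation of \cite{JTYZZ21}
that deleting a net destroys a short closed walk at every vertex with a
comparison of traces for lazy walks on the whole graph, a device used by
McKenzie, Rasmussen, and Srivastava~\cite{MRS21}. The combination needs neither
the local spectral radii of the first paper nor the support estimates of the
second.

\emph{Integrality} (Section~\ref{sec:upper}). The common midpoints of the pairs
and the use of algebraic conjugates are taken from \cite{LSZ25}. We apply the
latter directly to the adjacency matrix of the code, whose integrality comes
from the single equation~\eqref{eq:two}.

We do not reprove the other results of \cite{LSZ25}, such as the global
structure theorem itself or the exact bound $4(d-1)$ for $\alpha=\beta$.

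\section{Lower Bound Constructions}\label{sec:lower}

We begin with the constructive half of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
In cases \textup{(a)}, \textup{(b)}, and \textup{(c)}, we have
$N_L(d)\ge 2pd-O_L(1)$.
\end{proposition}

Call orthonormal bases $E_1,E_2,\dots$ of $\RR^m$ \emph{$\delta$-unbiased} if
$\ang{e,f}\in\{0,\pm\delta\}$ whenever $e\in E_i$, $f\in E_j$, and $i\ne j$.
Such families correspond to mutually unbiased weighing matrices~\cite{BKR13}.
They are easy to build when $m$ is allowed to be large.

\begin{lemma}\label{lem:bases}
Let $k$ be a positive integer. In some dimension there are two
$(1/\sqrt k)$-unbiased bases, and in some dimension there are $p$ bases that are
$(1/k)$-unbiased.
\end{lemma}

\begin{proof}
Define symmetric matrices with entries in $\{0,\pm1\}$ by
\[
Q_1=(1),\qquad Q_{j+1}=\begin{pmatrix}Q_j&I\\ I&-Q_j\end{pmatrix}.
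\]
By induction $Q_j^2=jI$, so $R=Q_k/\sqrt k$ is orthogonal. The columns of $I$
and of $R$ give the first claim. For the second, take the columns of the
$p$-fold Kronecker products
$R_i=I\otimes\dots\otimes R\otimes\dots\otimes I$, where $R$ is in position $i$.
For $i\ne j$, the matrix $R_i^\intercal R_j$ is a Kronecker product of two
copies of $R$ and $p-2$ identity matrices, so its entries lie in
$\{0,\pm1/k\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $z_1,\dots,z_p\in\RR^p$ with $\norm{z_i}^2=\alpha$. If $p\ge2$, let them
form a regular simplex centered at the origin, so that
$\ang{z_i,z_j}=-\alpha/(p-1)$ for $i\ne j$. Given $\delta$-unbiased bases
$E_1,\dots,E_p$ of $\RR^m$, consider the $2pm$ unit vectors
\[
\bigl(z_i,\ \pm\sqrt{1-\alpha}\,e\bigr)\in\RR^{p+m},
\qquad 1\le i\le p,\quad e\in E_i .
\]
Two of them with the same $i$ have inner product $\alpha$ or $2\alpha-1$. In all
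three cases $\lambda\ge1$, which says that $2\alpha-1\le-\beta$. If $p=1$, there
is nothing more to check. If $p\ge2$, the remaining inner products lie in
\[
-\frac{\alpha}{p-1}+\{0,\pm(1-\alpha)\delta\}.
\]
In cases (a) and (b), Lemma~\ref{lem:bases} allows $\delta=1/\lambda$, by taking
$k=\lambda^2$ and $k=\lambda$ respectively. The three values are then $-\beta$,
$\alpha$, and $-\alpha-2\beta$. In case (c) we have $\alpha/(p-1)>\beta$, so all
three values are below $-\beta$ when $\delta=1/k$ and $k$ is large.

Thus the vectors are distinct and form an $L$-code, for some $m$ depending only
on $L$. Taking direct sums of the bases, we may replace $m$ by its largest
multiple not exceeding $d-p$.
\end{proof}

\section{Partitioning the Code}\label{sec:partition}

For the rest of the paper, $C$ is an $L$-code in $\RR^d$. We view it as a graph
in which $u$ and $v$ are \emph{adjacent} if $\ang{u,v}\le-\beta$. Distinct
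nonadjacent vertices therefore have inner product $\alpha$. Put
$s=\floor{2/(\alpha+\beta)^2}+1$.

\begin{proposition}[Partition]\label{prop:partition}
There are disjoint, possibly empty, sets $V_1,\dots,V_p\subseteq C$ that cover
all but $O_L(1)$ vertices and satisfy the following.
\begin{enumerate}[(i)]
\item Each vertex of $V_i$ has fewer than $s$ neighbors in $V_i$.
\item For $i<j$, each vertex of $V_j$ has fewer than $s$ non-neighbors in $V_i$.
\end{enumerate}
\end{proposition}

Write $\bar X$ for the centroid of a nonempty set $X\subseteq C$. Distinct
vectors of $C$ have inner product at most $\alpha$, so
\begin{equation}\label{eq:centroid}
\norm{\bar X}^2\le\alpha+1/\abs X .
\end{equation}

\begin{lemma}\label{lem:forbidden}
Let $X$, $Y$, $\{v\}$ be disjoint subsets of $C$. Suppose that there are no edges
between $X$ and $Y$, and that $v$ is adjacent to all of $Y$ and to none of $X$.
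Then $\abs X<s$ or $\abs Y<s$.
\end{lemma}

\begin{proof}
Suppose not. Since $\ang{\bar X,\bar Y}=\alpha$, \eqref{eq:centroid} gives
$\norm{\bar X-\bar Y}^2\le2/s<(\alpha+\beta)^2$. But $v$ is a unit vector with
$\ang{v,\bar X-\bar Y}\ge\alpha+\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Since $p\beta>\alpha$, we can fix an integer $t\ge2s$ with
$(1+2ps)/t<p\beta-\alpha$. Start with $C_0=C$. As long as $C_{i-1}$ contains an
independent set $K_i$ of size $t$, define
\begin{align*}
V_i&=\{v\in C_{i-1}\setminus K_i: v\text{ has no neighbor in }K_i\},\\
C_i&=\{v\in C_{i-1}\setminus K_i: v\text{ has fewer than $s$ non-neighbors in }K_i\},
\end{align*}
and discard the other vertices of $C_{i-1}$, including those of $K_i$.

For (i), apply Lemma~\ref{lem:forbidden} to $v\in V_i$, with $X=K_i$ and with $Y$
the set of neighbors of $v$ in $V_i$. For (ii), apply it to
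$v\in V_j\subseteq C_i$, with $X$ the set of non-neighbors of $v$ in $V_i$ and $Y$
the set of neighbors of $v$ in $K_i$; here $\abs Y>t-s\ge s$.

Each round discards at most $t+2^ts$ vertices. Indeed, for a discarded vertex
outside $K_i$, its non-neighbors in $K_i$ form a set $X\subsetneq K_i$ with
$\abs X\ge s$. The set $Y$ of such vertices with a given $X$ has size less than
$s$, by Lemma~\ref{lem:forbidden} with any $v\in K_i\setminus X$.

There are at most $p$ rounds. For $i<j$ we have $K_j\subseteq C_i$, and hence
$\ang{\bar K_i,\bar K_j}\le-\beta+2s/t$. If $K_{p+1}$ existed, then
\eqref{eq:centroid} would give
\[
0\le\frac{\norm{\bar K_1+\dots+\bar K_{p+1}}^2}{p+1}
\le\alpha+\frac1t+p\Bigl(-\beta+\frac{2s}t\Bigr)<0 .
\]
Any $V_i$ left undefined is taken to be empty.

Finally, the last set $C_i$ has no independent set of size $t$. It has no clique
of size $q>1+1/\beta$ either, since the sum of such a clique would have squared
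norm at most $q-q(q-1)\beta<0$. By Ramsey's theorem it has $O_L(1)$ vertices.
\end{proof}

\section{Rank Bound via a Trace Inequality}\label{sec:rank}

For distinct $u,v\in C$, put
\[
A_{uv}=\frac{\alpha-\ang{u,v}}{\alpha+\beta},
\]
and put $A_{vv}=0$. Then $A$ is a weighted adjacency matrix of our graph, and
\emph{every edge has weight at least $1$}. Let $A_X$ be the principal submatrix
on $X\subseteq C$, and write $\mult(\lambda,A_X)=\dim\ker(\lambda I-A_X)$. With
$J$ denoting the all-ones matrix, the Gram matrix of $X$ equals
\[
(\alpha+\beta)(\lambda I-A_X)+\alpha J .
\]
Hence $\lambda I-A_X$ is positive semidefinite on the hyperplane $\ker J$ and has
rank at most $d+1$. It follows that
\begin{equation}\label{eq:gram}
A_X\text{ has at most one eigenvalue above }\lambda,
\qquad\text{and}\qquad
\abs X\le d+1+\mult(\lambda,A_X).
\end{equation}
Eigenvalues are always counted with multiplicity.

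\begin{definition}
Fix $V_1,\dots,V_p$ as in Proposition~\ref{prop:partition}. A \emph{singular
pair} of $V_i$ is a component of the graph induced on $V_i$ that consists of one
edge of weight $\lambda$. Let $r_i$ be the number of singular pairs of $V_i$.
\end{definition}

These are the $\alpha$-singular components of size two in \cite{LSZ25}. Choosing
one vertex from each singular pair of $V_i$ gives a set $X$ with $A_X=0$, so
$r_i\le d+1$ by \eqref{eq:gram}. The next result shows that $\abs{V_i}$ can be
close to $2d$ only if $r_i$ is close to $d$.

\begin{proposition}[Rank bound]\label{prop:rank}
For every $\theta\in(1/3,1/2)$ and every $i$,
\[
\abs{V_i}\le 2d-\frac{1-2\theta}{1-\theta}\,(d-r_i)+O_{L,\theta}(1).
\]
\end{proposition}

\begin{lemma}\label{lem:trace}
Let $D\ge1$ and $\theta>1/3$. Let $W$ be the weighted adjacency matrix of an
$n$-vertex graph in which every component has at least three vertices. Suppose
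that all edge weights are at least $1$, all row sums are at most $D$, and at most
one eigenvalue exceeds $\lambda$. Then
$\mult(\lambda,W)\le\theta n+O_{D,\lambda,\theta}(1)$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal set of vertices at pairwise graph distance at least $5$,
ignoring weights. Every vertex is within distance $4$ of $S$. The balls of radius
$2$ around the vertices of $S$ are disjoint and have at least three vertices
each, so $\abs S\le n/3$.

Put $H=W+DI$ and $\mu=\lambda+D$. The eigenvalues of $H$ lie in $[0,2D]$, and at
most one of them exceeds $\mu$. Obtain $B$ from $H$ by setting the rows and
columns indexed by $S$ to zero. Any $x$ that vanishes on $S$ and satisfies
$Wx=\lambda x$ also satisfies $Bx=\mu x$. So $\mu$ has multiplicity at least
$\mult(\lambda,W)-n/3$ in the symmetric matrix $B$.

View $H$ as the graph with a loop of weight $D$ added at each vertex, and weight
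a walk by the product of the weights of its steps. The $(u,v)$ entry of
$H^8-B^8$ is the total weight of the walks of length $8$ from $u$ to $v$ that
meet $S$. It is nonnegative. When $u=v$ it is at least $1$, since one can walk to
$S$, wait there if necessary, and walk back. Thus $0\le B^8+I\le H^8$ entrywise.
These inequalities are preserved by taking powers, so for every positive integer
$k$,
\begin{equation}\label{eq:trace}
\Bigl(\mult(\lambda,W)-\frac n3\Bigr)(\mu^8+1)^k
\le\tr\bigl[(B^8+I)^k\bigr]\le\tr H^{8k}\le n\mu^{8k}+(2D)^{8k}.
\end{equation}
Now choose $k$ with $\mu^{8k}/(\mu^8+1)^k\le\theta-1/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
An isolated vertex has eigenvalue $0$, and an isolated edge of weight $w$ has
eigenvalues $\pm w$. So the components of $V_i$ with at most two vertices
contribute exactly $r_i$ to $\mult(\lambda,A_{V_i})$. The union of the other
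components has at most $\abs{V_i}-2r_i$ vertices. By \eqref{eq:gram} and
Proposition~\ref{prop:partition}(i), Lemma~\ref{lem:trace} applies to this union
with $D=2s/(\alpha+\beta)$. Therefore
\[
\abs{V_i}\le d+1+\mult(\lambda,A_{V_i})
\le d+r_i+\theta(\abs{V_i}-2r_i)+O_{L,\theta}(1),
\]
which rearranges to the stated bound.
\end{proof}

\section{Integrality and the Upper Bounds}\label{sec:upper}

It remains to bound the total number $r=r_1+\dots+r_p$ of singular pairs. Let
$T$ consist of one vertex from each singular pair. Then $\abs T=r$, and each
$T\cap V_i$ is an independent set.

\begin{lemma}\label{lem:integer}
If $\alpha/\beta\in\ZZ$ and $r_i\ge s$ for all $i$, then $A_T$ has integer
entries.
\end{lemma}

\begin{proof}
The two vectors of a singular pair have inner product $2\alpha-1$, so their
midpoint has squared norm $\alpha$. Two singular pairs of $V_i$ have no edges
between them, so their midpoints have inner product $\alpha$ and hence coincide.
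Call this common midpoint $z_i$.

Let $i<j$. By Proposition~\ref{prop:partition}(ii), each $v\in V_j$ is adjacent
to both vertices of some singular pair of $V_i$, so
\begin{equation}\label{eq:midpoint}
\ang{z_i,v}\le-\beta .
\end{equation}
Averaging over any singular pair of $V_j$ gives $\ang{z_i,z_j}\le-\beta$. Since
$\alpha=(p-1)\beta$,
\[
0\le\norm{z_1+\dots+z_p}^2\le p\alpha-p(p-1)\beta=0 .
\]
Thus $\ang{z_i,z_j}=-\beta$ for all $i<j$, and \eqref{eq:midpoint} is an equality
whenever $v$ lies in a singular pair of $V_j$. For such a $v$ and any singular
pair $\{u,u'\}$ of $V_i$, this equality reads
\begin{equation}\label{eq:two}
A_{uv}+A_{u'v}=2 .
\end{equation}
Each summand is $0$ or at least $1$, so both lie in $\{0,1,2\}$.
\end{proof}

\begin{proposition}\label{prop:pairs}
If none of \textup{(a)}, \textup{(b)}, \textup{(c)} holds, then
$r\le(p-2/3)d+O_L(1)$.
\end{proposition}

\begin{proof}
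If $\lambda<1$, then no edge has weight $\lambda$, so $r=0$. Since (c) fails, we
may therefore assume that $\alpha/\beta\in\ZZ$, and in particular that $p\ge2$.
If some $r_i<s$, or if $r\le d+1$, then $r\le(p-1)d+O_L(1)$ and we are done.

Otherwise $A_T$ is an integer matrix by Lemma~\ref{lem:integer}, and by
\eqref{eq:gram} it has $\lambda$ as an eigenvalue of multiplicity
$m\ge r-d-1>0$. Its characteristic polynomial is monic with integer
coefficients. So $\lambda$ is an algebraic integer, and every conjugate of
$\lambda$ is also an eigenvalue of multiplicity $m$.

\emph{Case 1: $p\ge3$.} Since (b) fails, $\lambda\notin\ZZ$. Hence $\lambda$ is
irrational and has a conjugate other than itself. Thus $2m\le r$, which gives
$r\le2(d+1)\le(p-1)(d+1)$.

\emph{Case 2: $p=2$.} Since (a) fails, $\lambda^2\notin\ZZ$. Hence $\lambda^2$ is
irrational, and the minimal polynomial of $\lambda$ is neither $x-\lambda$ nor
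$x^2-\lambda^2$. So $\lambda$ has a conjugate $\lambda'\notin\{0,\pm\lambda\}$.
The graph on $T$ is bipartite, so the spectrum of $A_T$ is symmetric about $0$,
and the four distinct numbers $\pm\lambda,\pm\lambda'$ all have multiplicity $m$.
Thus $4m\le r$, which gives $r\le\frac43(d+1)=(p-\frac23)(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:partition} and~\ref{prop:rank}, for every
$\theta\in(1/3,1/2)$,
\[
\abs C\le 2pd-\frac{1-2\theta}{1-\theta}\,(pd-r)+O_{L,\theta}(1).
\]
Since $r\le p(d+1)$, the choice $\theta=2/5$ shows that $N_L(d)\le2pd+O_L(1)$
for all $\alpha$ and $\beta$. In cases (a), (b), and (c),
Proposition~\ref{prop:lower} provides the matching lower bound. In all other
cases, Proposition~\ref{prop:pairs} gives
\[
\limsup_{d\to\infty}\frac{N_L(d)}d\le 2p-\frac23\cdot\frac{1-2\theta}{1-\theta},
\]
and the right side tends to $2p-1/3$ as $\theta\to1/3$.
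\end{proof}

\begin{remark}[The range $\lambda<1$]
For $\lambda<1$, the bound $N_L(d)\le pd+o(d)$ of \cite{LSZ25} can be sharpened
to $pd+O_L(1)$. Two disjoint edges with no edges between them would give two
eigenvalues that are at least $1$, contrary to \eqref{eq:gram}. So if $V_i$
contains an edge, then deleting its ends and their neighbors leaves an
independent set. Hence $\abs{V_i}\le d+1+2s$. If also $\alpha/\beta\notin\ZZ$,
then keeping only the plus signs in the construction of Section~\ref{sec:lower}
shows that $N_L(d)=pd+O_L(1)$.
\end{remark}

\end{document}
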